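\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Elasticity and forces of fixed direction]{Controllability and stability of three-dimensional elasticity with a force of fixed direction: the polyhedral case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a clamped isotropic elastic body in $\R^3$, driven by a force that has a fixed direction and is supported in an arbitrarily small open set. Thus one scalar control acts on three equations. We determine all the polyhedra for which this system is approximately controllable. Controllability holds, in an explicit finite time, for every polyhedron and every direction, with a single family of exceptions: the Poisson ratio is $-1/4$, the body is a union of cells of one particular rhombohedral lattice, and the force is parallel to the threefold axis of the lattice. For those bodies we exhibit infinitely many uncontrollable modes. The positive result extends to Lipschitz domains whose boundary contains three suitable flat pieces, and for such domains the corresponding rank one damping makes the energy decay at a logarithmic rate. The proofs combine Holmgren's theorem, a reflection argument on polynomial ideals, and a resolvent estimate.
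\end{abstract}

\maketitle
\tableofcontents

\section{Problem formulation and statements of main results}

Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain, $\omega\subset\Omega$ a nonempty open set, and $\e\in\R^3$ a unit vector. Let the Lam\'e constants satisfy $\mu>0$ and $\lambda+\mu>0$, and put $L=\mu\Delta+(\lambda+\mu)\nabla\dv$. We study the system
\begin{equation}\label{control}
y_{tt}-Ly=1_\omega f\,\e\ \text{ in }(0,T)\times\Omega,\qquad y=0\ \text{ on }(0,T)\times\partial\Omega,
\end{equation}
where the control $f\in L^2((0,T)\times\omega)$ is scalar.

Set $H=L^2(\Omega;\C^3)$, with norm $|\cdot|$, and $V=H^1_0(\Omega;\C^3)$. Let $A$ be the Dirichlet realization of $-L$ in $H$. The energy space $\mathcal H=V\times H$ carries the norm $\|(u,w)\|^2=|A^{1/2}u|^2+|w|^2$. System \eqref{control} is \emph{approximately controllable in time $T$} if the states $(y(T),y_t(T))$ reachable from rest are dense in $\mathcal H$. By duality, this means that the solutions $u\in C(\R;H)\cap C^1(\R;V')$ of
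\begin{equation}\label{free}
u_{tt}+Au=0
\end{equation}
have the uniqueness property
\begin{equation}\label{UC}
\e\cdot u=0\ \text{ in }(0,T)\times\omega\quad\Longrightarrow\quad u=0.
\end{equation}
Throughout, the dot denotes the \emph{bilinear} product on $\C^3$.

We also consider the damped system $y_{tt}+Ay+\chi\,(\e\cdot y_t)\,\e=0$, where $\chi\in L^\infty(\Omega)$ is nonnegative and bounded below by a positive constant on $\omega$. Its generator is
$$
\mathcal A(u,w)=\big(w,\,-Au-\chi\,(\e\cdot w)\,\e\big),\qquad D(\mathcal A)=D(A)\times V .
$$
This is a bounded perturbation of a skew-adjoint operator with compact resolvent, and
\begin{equation}\label{diss}
\Re(\mathcal AZ,Z)=-\int_\Omega\chi\,|\e\cdot w|^2\,dx,\qquad Z=(u,w)\in D(\mathcal A).
\end{equation}
So it generates a contraction semigroup $(\mathbb S(t))_{t\ge0}$.

\medskip
When all three components of the force are available, approximate controllability follows from Holmgren's theorem. With fewer components the problem is no longer local, and the shape of the body matters. Zuazua \cite{z96} studied planar forces, which have two free components. For these, no obstruction exists in Lipschitz domains of $\R^3$: a clamped solution with two vanishing components is zero; see Sweers and Zuazua \cite{sz} and the survey \cite{z99}. On the other hand, there are polygons in $\R^2$ having eigenvibrations with one vanishing component \cite{z96,z99}. Duyckaerts \cite{du} obtained decay rates in magnetoelasticity, where the dissipation also involves two components of the displacement. For the Stokes system, Lions and Zuazua \cite{lz} proved approximate controllability by an axial force in generic cylinders.

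We know of no corresponding result for three-dimensional elasticity with a single component. Some geometric hypothesis is needed, because a ball has torsional eigenfunctions $g(|x|)\,\e\times x$ for every $\e$. We address two questions.
\begin{itemize}
\item For which polyhedra and which directions does \eqref{UC} hold in finite time? In particular, do the polygonal counterexamples have analogues in space?
\item Does the damping of one component yield a decay rate for the whole energy?
\end{itemize}

A \emph{flat piece} of $\partial\Omega$ is a set $F=\mathsf B\cap\partial\Omega$, where $\mathsf B$ is an open ball and $\mathsf B\cap\Omega$ is a half ball. A \emph{flat triple} consists of three flat pieces with linearly independent normals. We call it \emph{exceptional} if $3\lambda+\mu=0$ and its normals can be scaled so that
\begin{equation}\label{nu}
\nu_j=\e+m_j,\qquad m_j\cdot\e=0,\qquad |m_j|=1,\qquad m_1+m_2+m_3=0 .
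\end{equation}
The relation $3\lambda+\mu=0$ says that the Poisson ratio is $-1/4$. We call $\Omega$ a \emph{polyhedron} if $\partial\Omega$ lies in a finite union of planes; convexity is not assumed. Finally, let $d_\Omega$ be the diameter of $\Omega$ for the length of paths in $\Omega$, and put
$$T_0=14\,d_\Omega/\sqrt\mu .$$

\begin{thm}\label{main}
Suppose that $\partial\Omega$ contains a flat triple that is not exceptional. Then \eqref{control} is approximately controllable for every $\omega$ and every $T>T_0$.
\end{thm}

\begin{thm}\label{poly}
Let $\Omega$ be a polyhedron, and consider the following condition.
\begin{itemize}
\item[(E)] $3\lambda+\mu=0$, and there are vectors $\nu_j$ as in \eqref{nu}, a point $x_0$ and a number $\ell>0$ such that
$$\partial\Omega\subset\bigcup_{j=1}^3\{x:\ \nu_j\cdot(x-x_0)\in\ell\,\mathbb Z\}.$$
\end{itemize}
(i) If {\rm(E)} holds, then $A$ has infinitely many linearly independent eigenfunctions $\phi$ with $\e\cdot\phi\equiv0$. Hence \eqref{control} is not approximately controllable in any time, and $(\mathbb S(t))_{t\geq0}$ is not strongly stable, even if $\omega=\Omega$.\\
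(ii) If {\rm(E)} fails, then \eqref{control} is approximately controllable for every $\omega$ and every $T>T_0$, and $(\mathbb S(t))_{t\geq0}$ is strongly stable.
\end{thm}

\begin{thm}\label{decay}
Under the hypothesis of Theorem \ref{main}, there are constants $C,N>0$ such that $i\R\subset\rho(\mathcal A)$ and
\begin{equation}\label{res}
\|(i\sigma-\mathcal A)^{-1}\|_{\mathcal L(\mathcal H)}\le C\exp(C|\sigma|^N),\qquad\forall\sigma\in\R.
\end{equation}
Consequently,
$$
\|\mathbb S(t)Z\|\le\frac{C\,\|Z\|_{D(\mathcal A)}}{(\log(2+t))^{1/N}},\qquad\forall Z\in D(\mathcal A),\quad\forall t\ge0 .
$$
\end{thm}

\begin{rem}
If $3\lambda+\mu\ne0$, and in particular if $\lambda\ge0$, then controllability and logarithmic decay hold in every polyhedron and for every direction. The exceptional material is nevertheless admissible, since it has $3\lambda+2\mu=\mu>0$.
\end{rem}

\begin{rem}
The flat pieces may be arbitrarily small, far from each other and far from $\omega$. We do not claim that $T_0$ or the decay rate is optimal, and we do not treat exact controllability. For bodies without flat pieces we have only the generic result of Section \ref{ex}.
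\end{rem}

\section{Some technical lemmas}

Every component of a solution of $u_{tt}=Lu$, and every derivative of such a component, solves
\begin{equation}\label{box}
(\partial_t^2-\mu\Delta)\big(\partial_t^2-(\lambda+2\mu)\Delta\big)w=0 .
\end{equation}
Surfaces moving more slowly than $\sqrt\mu$ are noncharacteristic for \eqref{box}. The global form of Holmgren's theorem therefore reads as follows.

\begin{lem}[{\cite{john}, \cite[Section 8.6]{ho}}]\label{holm}
Let $O\subset\R^3$ be open and connected, and let $O_0\subset O$ be open and nonempty. Let $w$ solve \eqref{box} in $(t_1,t_2)\times O$ and vanish in $(t_1,t_2)\times O_0$. Then $w$ vanishes near every point $(t,x)$ such that the path distance in $O$ from $x$ to $O_0$ is less than $\sqrt\mu\,\min(t-t_1,t_2-t)$.
\end{lem}

The next two lemmas serve only for Theorem \ref{decay}. They concern the strongly elliptic system
\begin{equation}\label{ell}
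v_{rr}+Lv=0 .
\end{equation}

\begin{lem}[\cite{mn}]\label{anal}
Let $F_1,F_2,F_3$ be flat pieces, and let $K\subset\Omega\cup F_1\cup F_2\cup F_3$ be compact. There are a neighborhood $\mathcal O$ of $\{0\}\times K$ in $\C^4$ and a constant $C$ such that every solution $v\in C^\infty([-1,1];V)$ of \eqref{ell} extends holomorphically to $\mathcal O$, with $\sup_{\mathcal O}|v|\le C\|v\|_{L^2((-1,1)\times\Omega)}$.
\end{lem}

\begin{lem}[e.g. \cite{ve}]\label{small}
(i) Let $\mathcal O\subset\C^4$ be open and connected, $\mathcal O_1\Subset\mathcal O$, and $\mathsf B\Subset\mathcal O$ a ball of $\R^4$. There are $C,\theta>0$ such that $\sup_{\mathcal O_1}|w|\le C\|w\|_{L^2(\mathsf B)}^\theta$ for every $w$ holomorphic and bounded by $1$ in $\mathcal O$.\\
(ii) There are $C>0$ and $\vartheta\in(0,1)$ such that, for every ball $\mathsf B\subset\R^4$ and every solution $v$ of \eqref{ell} in $4\mathsf B$,
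$$\|v\|_{L^2(2\mathsf B)}\le C\|v\|_{L^2(\mathsf B)}^{\vartheta}\|v\|_{L^2(4\mathsf B)}^{1-\vartheta}.$$
\end{lem}

Part (ii) follows from part (i), interior analyticity and scaling.

\begin{lem}[\cite{ab,bd}]\label{semi}
Let $\mathcal A$ generate a bounded $C_0$ semigroup $(\mathbb S(t))_{t\geq0}$ on a Hilbert space, with $i\R\subset\rho(\mathcal A)$. Then the semigroup is strongly stable. If moreover \eqref{res} holds, then $\|\mathbb S(t)\mathcal A^{-1}\|=O((\log t)^{-1/N})$ as $t\to\infty$.
\end{lem}

\section{Proof of Theorem \ref{main}}\label{s3}

In Part 1 we show how each flat piece turns known differential relations for $u$ into new ones, which reduces the theorem to an algebraic statement. That statement is proved in Part 2. Let $F_1,F_2,F_3$ be a flat triple, with normals $\nu_1,\nu_2,\nu_3$.

\medskip\noindent
{\bf Part 1: Reduction to algebra.}
Convolution in time turns a solution of \eqref{free} into one of class $C^\infty(\R;D(A))$, which we call \emph{smooth}. Since the condition $T>T_0$ is open, it suffices to prove \eqref{UC} for smooth solutions. By local elliptic regularity, these are $C^\infty$ up to the flat pieces. Fix $\delta>d_\Omega/\sqrt\mu$ with $T>14\delta$.

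Let $\cR=\C[\xi_1,\xi_2,\xi_3]$ and $\cM=\cR^3$. Constant vectors and the vector $\xi$ itself are elements of $\cM$. For $P=\sum_\alpha P_\alpha\xi^\alpha\in\cM$ and $d\ge\deg P$, put
$$P_d[u]=\sum_\alpha P_\alpha\cdot\partial_x^\alpha\partial_t^{\,d-|\alpha|}u .$$
For a smooth solution $u$ and an open interval $J$, let $\cZ(u,J)$ be the set of those $P$ for which $P_d[u]=0$ in $J\times\Omega$ when $d$ is large. It is a submodule of $\cM$. As $\partial_t^{2d}u=(-A)^du$ and $A$ is injective,
\begin{equation}\label{zero}
J\neq\emptyset\ \text{ and }\ \cZ(u,J)=\cM\quad\Longrightarrow\quad u=0 .
\end{equation}

Put $k_s=\mu^{-1/2}$, $k_p=(\lambda+2\mu)^{-1/2}<k_s$, $\kappa=(\lambda+\mu)/\mu>0$, and
$$S=\xi\cdot\xi-k_s^2,\qquad \Pi=\xi\cdot\xi-k_p^2,\qquad h=\e\cdot\xi,\qquad Q=hS .$$
The Lam\'e system says that $\cZ(u,J)$ always contains the elements
$$\Lambda_b=S\,b+\kappa\,(b\cdot\xi)\,\xi,\qquad b\in\C^3 .$$
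Let $\cI_0$ be the submodule generated by $\e$ and the $\Lambda_b$. It contains $\Lambda_\e-S\e=\kappa h\xi$ and $(S+\kappa\,\xi\cdot\xi)\xi=(1+\kappa)\Pi\xi$. Considering also $h\Lambda_b$, we get
\begin{equation}\label{I0}
h\xi\in\cI_0,\qquad\Pi\xi\in\cI_0,\qquad Q\cM\subset\cI_0 .
\end{equation}

Let $\cR_j\subset\cR$ be the ring of polynomials invariant under translation along $\nu_j$, and put $\cT_j=\cR_j^3$. If $P\in\cT_j$, then $P_d[u]$ involves only derivatives tangent to $\R\times F_j$, so it vanishes there. For a submodule $\cI\subset\cM$, define
$$\cI'=\sum_{j=1}^3\ \{P\in\cM:\ \cR P\subset\cI+\cT_j\}.$$
This is a submodule containing $\cI$, and it increases with $\cI$. We claim that
\begin{equation}\label{step}
\cI\subset\cZ\big(u,(t_1,t_2)\big)\quad\Longrightarrow\quad\cI'\subset\cZ\big(u,(t_1+\delta,t_2-\delta)\big).
\end{equation}
Indeed, let $\cR P\subset\cI+\cT_j$, and let $w=P_d[u]$ with $d$ large. For $0\le l\le3$, the function
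$$(\nu_j\cdot\nabla)^lw=\big((\nu_j\cdot\xi)^lP\big)_{d+l}[u]$$
vanishes on $(t_1,t_2)\times F_j$. Hence the extension of $w$ by zero across $F_j$ solves \eqref{box}, and Lemma \ref{holm} gives \eqref{step}.

Set $\cI_{n+1}=\cI_n'$. If $\e\cdot u=0$ in $(0,T)\times\omega$, then Lemma \ref{holm} and \eqref{step} yield
\begin{equation}\label{levels}
\cI_n\subset\cZ\big(u,((n+1)\delta,\,T-(n+1)\delta)\big),\qquad 0\le n\le6 .
\end{equation}
In view of \eqref{zero}, the theorem is a consequence of the following statement:
\begin{equation}\label{alg}
\text{if }\cI_6\ne\cM,\text{ then the triple is exceptional.}
\end{equation}

\medskip\noindent
{\bf Part 2: Proof of \eqref{alg}.}

\smallskip\noindent
{\bf Step 1. Three rules.}
Let $\cI\supset\cI_0$ be a submodule. If $z$ is a linear form with $z(\nu_j)=1$, then $\cR=\cR_j[z]$ and
\begin{equation}\label{trace}
\xi-z\,\nu_j\in\cT_j .
\end{equation}
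\begin{itemize}
\item[(R1)] Let $B\in\cR$ have degree $n$ in $z$ and constant leading coefficient. If $BP\in\cI$ and $z^lP\in\cI+\cT_j$ for $0\le l<n$, then $P\in\cI'$.
\item[(R2)] If $B\in\cR_j$ and $B\xi\in\cI$, then $B\nu_j\in\cI'$.
\item[(R3)] Let $b\in\R^3\setminus\R\e$. If $(b\cdot\xi)\xi\in\cI$, or equivalently $Sb\in\cI$, then $\cI''=\cM$.
\end{itemize}
Rule (R1) follows from Euclidean division by $B$, because $\cI+\cT_j$ is an $\cR_j$-module.

For (R2), let $P=B\nu_j\in\cT_j$. By \eqref{trace}, $zP\in B\xi+\cT_j$. Moreover $SP=B\Lambda_{\nu_j}-\kappa(\nu_j\cdot\xi)B\xi\in\cI$. So (R1) applies, with the polynomial $S$ and $n=2$.

For (R3), fix $j$ and choose a real vector $\tau\ne0$ in the span of $b$ and $\e$, with $\tau\cdot\nu_j=0$. Then $\tau\cdot\xi\in\cR_j$, and $(\tau\cdot\xi)\xi\in\cI$ by \eqref{I0}. Thus $(\tau\cdot\xi)\nu_j\in\cI'$ by (R2). There is an index $i$ with $\tau\cdot\nu_i\ne0$, and (R1), used on $F_i$ with $n=1$, gives $\nu_j\in\cI''$. The three normals generate $\cM$, so $\cI''=\cM$.

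\smallskip\noindent
{\bf Step 2. Pieces parallel or orthogonal to $\e$.}
Suppose that $\nu_j\cdot\e=0$. Then $h\in\cR_j$, so $h\nu_j\in\cI_1$ by (R2). Using (R1) on a piece $F_i$ with $\nu_i\cdot\e\ne0$, we get $\nu_j\in\cI_2$. Hence $\cI_4=\cM$ by (R3).

Suppose that $\nu_j\in\R\e$. Then $\xi\in\cI_0+\cT_j$ by \eqref{trace}. Since $h\xi\in\cI_0$, (R1) gives $\xi\in\cI_1$. Hence $\cI_3=\cM$ by (R3).

We may therefore scale the normals so that
$$\nu_j=\e+m_j,\qquad m_j\cdot\e=0,\qquad m_j\ne0 .$$
As the normals are independent, $m_1,m_2,m_3$ are the vertices of a nondegenerate triangle. We use the coordinates $\xi=a_1\nu_1+a_2\nu_2+a_3\nu_3$, in which $h=a_1+a_2+a_3$.

\smallskip\noindent
{\bf Step 3. Reflections.}
Put
$$\pi_i\xi=\xi-h\nu_i=\sum_ja_j(m_j-m_i),\qquad M_i=\pi_i\xi\cdot\pi_i\xi-k_p^2 .$$
Then $M_i\in\cR_i$ and $M_i\equiv\Pi$ modulo $h$. So \eqref{I0} and (R2) give
\begin{equation}\label{Mi}
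M_i\nu_i\in\cI_1 .
\end{equation}
This is a two-dimensional wave equation for $\nu_i\cdot u$ on the planes parallel to $F_i$. We now reflect it in the other two pieces. For $j\ne i$, let
$$z_{ij}=\frac{(m_j-m_i)\cdot\pi_i\xi}{|m_j-m_i|^2},\qquad\rho_{ij}\xi=\xi-2z_{ij}\nu_j,\qquad D_{ij}B=\frac{B-B\circ\rho_{ij}}{2z_{ij}} .$$
The $D_{ij}$ are divided difference operators, as in Bernstein, Gelfand and Gelfand \cite{bgg} and Demazure \cite{de}. They map $\cR$ to itself and lower the degree.

We have $z_{ij}(\nu_j)=1$ and $M_i-|m_j-m_i|^2z_{ij}^2\in\cR_j$. The involution $\rho_{ij}$ changes the sign of $z_{ij}$, and it preserves $a_i$, $M_i$ and the elements of $\cR_j$. On $\pi_i\xi$ it acts as the orthogonal reflection of the plane $\e^\perp$ that reverses $m_j-m_i$.

We claim that, for $n\ge1$ and $B\in\cR$,
\begin{equation}\label{dem}
B\nu_i\in\cI_n\quad\Longrightarrow\quad(D_{ij}B)\,\nu_i\in\cI_{n+1}.
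\end{equation}
Write $B=B_0+B_1z_{ij}+B_2M_i$, with $B_0,B_1\in\cR_j$ and $B_2\in\cR$. The element $P=B_1\nu_i$ lies in $\cT_j$. By \eqref{Mi}, $M_iP\in\cI_n$ and
$$z_{ij}P=(B-B_2M_i)\nu_i-B_0\nu_i\in\cI_n+\cT_j .$$
So $P\in\cI_{n+1}$ by (R1). Since $D_{ij}B=B_1+(D_{ij}B_2)M_i$, the claim follows.

Let $\mathfrak a_i$ be the ideal generated by $M_i$, $Q$, and all images of $Q$ under products of the two operators $D_{ij}$, $j\ne i$. We have $D_{ij}M_i=0$ and
$$D_{ij}(BB')=(D_{ij}B)B'+(B\circ\rho_{ij})D_{ij}B' .$$
Hence $\mathfrak a_i$ is stable under the $D_{ij}$, and therefore under the $\rho_{ij}$. Products of more than three operators annihilate the cubic $Q$. So \eqref{I0}, \eqref{Mi} and \eqref{dem} give
\begin{equation}\label{ai}
\mathfrak a_i\nu_i\subset\cI_4 .
\end{equation}

For the rest of this section assume $\cI_6\ne\cM$. Then
\begin{equation}\label{null}
\text{every ideal $\mathfrak b\ni Q$ with $\mathfrak b\nu_i\subset\cI_4$ has a zero in $\{h=0\}\subset\C^3$.}
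\end{equation}
Otherwise the Nullstellensatz gives $1\in\mathfrak b+h\cR$. Multiplying by $S$, we find $S\in\mathfrak b$. Thus $S\nu_i\in\cI_4$, and (R3) gives $\cI_6=\cM$.

\smallskip\noindent
{\bf Step 4. The triangle $m_1m_2m_3$ is equilateral.}
Let $\eta=\sum b_j\nu_j$ be any zero of $\mathfrak a_1$ with $h(\eta)=0$. One exists by \eqref{ai} and \eqref{null}. It lies on the conic
$$\Gamma=\{\xi\in\C^3:\ a_1=b_1,\ M_1=0\}.$$
In an orthonormal basis of $\e^\perp$, parametrize $\Gamma$ by
$$\pi_1\xi=k_p\Big(\frac{\zeta+\zeta^{-1}}2,\frac{\zeta-\zeta^{-1}}{2i}\Big),\qquad\zeta\in\C\setminus\{0\}.$$
The function $h$ is not constant on $\Gamma$, and $S(\eta)=k_p^2-k_s^2\ne0$. So $\zeta^3Q$ is a nonzero polynomial in $\zeta$ of degree at most six. Thus $Q$ has at most six zeros on $\Gamma$, counted with multiplicity.

Let $W$ be the dihedral group generated by $\rho_{12}$ and $\rho_{13}$. It acts on $\Gamma$, and its nontrivial rotations have no fixed point there, since they multiply $\zeta$ by constants. The orbit $W\eta$ consists of zeros of $\mathfrak a_1$, hence of $Q$. In particular $W$ is finite.

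For $\xi\in\Gamma$, let $o(\xi)$ be the least order of vanishing at $\xi$ of the elements of $\mathfrak a_1$, restricted to $\Gamma$. This function is $W$-invariant. If $\xi$ is fixed by $\rho_{1j}$, then $o(\xi)\ne1$. Indeed, $z_{1j}$ is a local coordinate on $\Gamma$ at such a point. If $B\in\mathfrak a_1$ had a simple zero there, then $D_{1j}B\in\mathfrak a_1$ would not vanish at $\xi$.

Every reflection of $W$ is conjugate to $\rho_{12}$ or $\rho_{13}$. So either $W\eta$ has $|W|$ points, or it has $|W|/2$ points, at each of which $o\ge2$. In both cases $|W|\le6$.

Now $\rho_{12}\rho_{13}$ rotates $\e^\perp$ by twice the angle of the triangle at $m_1$, and it has order two or three. That angle is therefore $\pi/3$, $\pi/2$ or $2\pi/3$. The same holds at $m_2$ and $m_3$, so all three angles equal $\pi/3$, and $|W|=6$.

\smallskip\noindent
{\bf Step 5. Position of the triangle and ratio of the speeds.}
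Let $s$ be the side of the triangle. Then
$$M_1=s^2(a_2^2+a_2a_3+a_3^2)-k_p^2,\qquad z_{12}=a_2+\tfrac12a_3,\qquad z_{13}=a_3+\tfrac12a_2 .$$
So $W$ permutes the three forms $a_2$, $a_3$, $-a_2-a_3$, and it preserves the cubic
\begin{equation}\label{G}
G=h\,(a_1-a_2)(a_1-a_3)=a_1^3-a_1(a_2^2+a_2a_3+a_3^2)+a_2a_3(a_2+a_3).
\end{equation}
The restriction of $G$ to $\Gamma$ is nonzero. It vanishes on $W\eta$, and to even order at the points fixed by a reflection. Thus $G$ and $Q$ have the same six zeros on $\Gamma$, and they are proportional there. Dividing by $h$, we obtain constants $\beta,\gamma$ such that, for all $a_2,a_3$,
$$S(b_1\nu_1+a_2\nu_2+a_3\nu_3)=\gamma\,(b_1-a_2)(b_1-a_3)+\beta\,\big(a_2^2+a_2a_3+a_3^2-k_p^2/s^2\big).$$
Comparing coefficients gives
\begin{equation}\label{coef}
\begin{gathered}
|\nu_2|^2=|\nu_3|^2=\beta,\qquad2\,\nu_2\cdot\nu_3=\beta+\gamma,\\
b_1(2\,\nu_1\cdot\nu_2+\gamma)=0,\qquad b_1^2(|\nu_1|^2-\gamma)=k_s^2-\beta k_p^2/s^2 .
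\end{gathered}
\end{equation}
So $|m_2|=|m_3|$. By symmetry of the indices, the three vectors $m_j$ have a common length $m$. The triangle is then centered at the origin, and
$$\sum_jm_j=0,\quad s^2=3m^2,\quad2\,\nu_i\cdot\nu_j=2-m^2\ \ (i\ne j),\quad\beta=1+m^2,\quad\gamma=1-2m^2 .$$
The last line of \eqref{coef} now says the following, for each $i$: every zero $\sum b_j\nu_j$ of $\mathfrak a_i$ in $\{h=0\}$ satisfies
\begin{equation}\label{bi}
b_i\,(1-m^2)=0,\qquad3m^2b_i^2=k_s^2-\frac{1+m^2}{3m^2}\,k_p^2 .
\end{equation}

Since $\nu_1=3\e-\nu_2-\nu_3$, we can apply \eqref{null} to $\mathfrak b=\mathfrak a_1+\mathfrak a_2\mathfrak a_3$. So $\mathfrak a_1$ shares a zero $\eta\in\{h=0\}$ with $\mathfrak a_2$ or $\mathfrak a_3$, say with $\mathfrak a_2$. For this zero, \eqref{bi} gives $b_1^2=b_2^2$. As $b_1+b_2+b_3=0$ and $\eta\cdot\eta=k_p^2\ne0$, we have $b_1\ne0$. Hence $m=1$, which is \eqref{nu}, and
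$$k_s^2=3b_1^2+\tfrac23k_p^2,\qquad k_p^2=\eta\cdot\eta=3(b_1^2+b_1b_2+b_2^2).$$
If $b_2=b_1$, then $k_s^2=k_p^2$, which is impossible. So $b_2=-b_1$, $k_p^2=3b_1^2$ and $k_s^2=5b_1^2$. This means $3(\lambda+2\mu)=5\mu$, that is, $3\lambda+\mu=0$. The triple is exceptional, and \eqref{alg} is proved. \qed

\section{Proof of Theorem \ref{poly}}

We first construct the invisible modes, and then show that every failure of \eqref{UC} forces (E).

\medskip\noindent
{\bf Part 1: Proof of (i).}
For an integer $n\ge1$, put $k=2\pi n/\ell$ and $Y_j=k\,\nu_j\cdot(x-x_0)$. With indices modulo $3$, define
\begin{gather*}
\phi_n=\sum_{j=1}^3E_j\,(m_{j+1}-m_{j+2}),\\
E_j=\cos(Y_{j+1}-Y_{j+2})-\cos(Y_{j+1}+Y_{j+2})+\cos(Y_{j+1}+Y_{j+2}-Y_j).
\end{gather*}
The three terms of $E_j$ have the wave vectors
$$k(m_{j+1}-m_{j+2}),\qquad k(2\e-m_j),\qquad k(\e-2m_j).$$
The first is parallel to the amplitude $m_{j+1}-m_{j+2}$ and has squared length $3k^2$. The other two are orthogonal to the amplitude and have squared length $5k^2$. Since $3(\lambda+2\mu)=5\mu$, it follows that $-L\phi_n=5\mu k^2\phi_n$. The nine wave vectors are distinct up to sign, so $\phi_n\ne0$. Clearly $\e\cdot\phi_n=0$.

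On a plane $Y_1\in2\pi\mathbb Z$ we have $E_1=E_2=E_3=\cos(Y_2-Y_3)$, so $\phi_n=0$ there. The same holds for $Y_2$ and $Y_3$. Hence $\phi_n$ vanishes on $\partial\Omega$, and it is an eigenfunction of $A$. The eigenvalues are distinct for different $n$. Each function $\cos(\sqrt{5\mu}\,kt)\phi_n$ violates \eqref{UC}, and it solves the damped system with constant energy.

\medskip\noindent
{\bf Part 2: Proof of (ii).}
Suppose that a smooth solution $u\ne0$ satisfies $\e\cdot u=0$ in $(0,T)\times\omega$, with $T>T_0$. We shall derive (E). The notation is that of Section \ref{s3}.

\smallskip\noindent
{\bf Step 1. The directions of the faces.}
Since $\Omega$ is bounded, it has a flat triple $F_1,F_2,F_3$. By Theorem \ref{main}, every flat triple is exceptional. Any face forms a flat triple with two of the $F_j$, and in \eqref{nu} two normals determine the third. So every face is parallel to one of the $F_j$.

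Let $x_0$ be the common point of the planes of $F_1,F_2,F_3$, and take $y_j=\nu_j\cdot(x-x_0)$ as coordinates. Then $\nabla=\sum\nu_j\partial_{y_j}$, so $a_j$ is the symbol of $\partial_{y_j}$.

Put $c=k_p/\sqrt3=k_s/\sqrt5$. Using \eqref{nu}, we compute
\begin{gather*}
M_1=3(a_2^2+a_2a_3+a_3^2-c^2),\\
S=2\sum_ja_j^2+\sum_{i<j}a_ia_j-5c^2=3(a_1^2-c^2)-(a_1-a_2)(a_1-a_3)+\tfrac23M_1 .
\end{gather*}
Hence $Q=3h(a_1^2-c^2)-G+\frac23hM_1$. As $D_{12}h=1$, we get $D_{12}Q=3(a_1^2-c^2)+\frac23M_1$. From \eqref{Mi}, \eqref{dem} and \eqref{G} we conclude that $B\nu_1\in\cI_2$ for each of the polynomials
\begin{equation}\label{three}
B=a_1^2-c^2,\qquad B=a_2^2+a_2a_3+a_3^2-c^2,\qquad B=a_2a_3(a_2+a_3).
\end{equation}

\smallskip\noindent
{\bf Step 2. The solution is periodic.}
Replace $u$ by a high time derivative, which is still nonzero. By \eqref{levels} and \eqref{three}, the function $w=\nu_1\cdot u$ then satisfies
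$$\partial_{y_1}^2w=c^2w_{tt}\quad\text{ in }(3\delta,T-3\delta)\times\Omega .$$
All faces lie in coordinate planes. So $\Omega$ contains a coordinate box $O$ whose two sides $y_1=\text{const}$ lie in $\partial\Omega$. Let $l$ be its extent in $y_1$. Then $l\le\sqrt2\,d_\Omega$, so $p:=2cl<2\delta$. By d'Alembert's formula for a string with fixed ends, $w$ has period $p$ in time on $(3\delta,T-3\delta)\times O$.

Thus $\tilde u=u(\cdot+p)-u$ satisfies $\e\cdot\tilde u=\nu_1\cdot\tilde u=0$ in $(3\delta,T-5\delta)\times O$. By Lemma \ref{holm},
$$\cI_0+\cR\nu_1\subset\cZ\big(\tilde u,(4\delta,T-6\delta)\big).$$
Then (R3) and \eqref{step} give $\cZ(\tilde u,(6\delta,T-8\delta))=\cM$, so $\tilde u=0$.

Hence $u$ has period $p$ on $\R$, and $\e\cdot u=0$ in $\R\times\Omega$. A nonzero Fourier coefficient of $u$ in time is an eigenfunction $\phi$, with $A\phi=\sigma^2\phi$, $\sigma>0$, and $\e\cdot\phi=0$.

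\smallskip\noindent
{\bf Step 3. The positions of the faces.}
Put $Y_j=\sigma cy_j$, and apply the relations \eqref{three} to the solution $\exp(i\sigma t)\phi$. The three polynomials have twelve common zeros, all of them simple. Since $\Omega$ is connected, $\nu_1\cdot\phi$ is a linear combination of the corresponding exponentials
$$\exp\big(i(\pm Y_1+n_2Y_2+n_3Y_3)\big),\qquad(n_2,n_3)\in\{\pm(1,0),\pm(0,1),\pm(1,-1)\}.$$
This combination vanishes on the three planes $Y_j=0$. The first condition produces a factor $\sin Y_1$. The other two say that pairs $(n_2,n_3)$ with the same $n_3$, or with the same $n_2$, carry opposite coefficients. These relations link all six pairs, so the combination is unique up to a constant:
$$\nu_1\cdot\phi=C_1\sin Y_1\,\sin\frac{Y_2}2\,\sin\frac{Y_3}2\,\sin\frac{Y_2-Y_3}2 .$$
Here $C_1\ne0$, for otherwise (R3), \eqref{step} and \eqref{zero} would give $\phi=0$.

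As $\phi$ vanishes on $\partial\Omega$, every face parallel to $F_j$ lies in a plane $Y_j\in2\pi\mathbb Z$, for $j=2,3$. The same argument for $\nu_2\cdot\phi$ covers $j=1$. This is (E), with $\ell=2\pi/(\sigma c)$.

\smallskip
So \eqref{UC} holds for $T>T_0$ when (E) fails. It remains to prove strong stability. If $\mathcal A(u,w)=i\sigma(u,w)$ with $\sigma$ real, then $w=i\sigma u$, and $\chi\,\e\cdot w=0$ by \eqref{diss}. Thus $Au=\sigma^2u$. If $\sigma=0$, this gives $u=0$. If $\sigma\ne0$, then \eqref{UC}, applied to $\exp(i\sigma t)u$, gives $u=0$. As the resolvent is compact, $i\R\subset\rho(\mathcal A)$, and Lemma \ref{semi} applies. \qed

\section{Proof of Theorem \ref{decay}}

The argument just given shows that $i\R\subset\rho(\mathcal A)$. By Lemma \ref{semi}, it is enough to prove \eqref{res} for $|\sigma|\ge1$. We use the identity $\cI_6=\cM$ again, now for an elliptic system in one more variable. This passage to an elliptic equation goes back to Lebeau and Robbiano \cite{le,lr}. Constants may change from line to line, but they do not depend on $\sigma$.

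\smallskip\noindent
{\bf Step 1. From one component to three.}
Choose $x^0\in\omega$, points $x^j\in F_j$, and a compact connected set $K\subset\Omega\cup F_1\cup F_2\cup F_3$ containing these four points. Let $\mathcal O$ be a connected neighborhood of $\{0\}\times K$ as in Lemma \ref{anal}. For $0<\varepsilon\le1$, let $\mathcal V_\varepsilon$ be the set of solutions $v\in C^\infty([-1,1];V)$ of \eqref{ell} with
$$\|v\|_{L^2((-1,1)\times\Omega)}\le1,\qquad\|\e\cdot v\|_{L^2((-1,1)\times\omega)}\le\varepsilon .$$
Define $P_d[v]$ as before, with $i\partial_r$ in place of $\partial_t$. These functions are bounded on compact subsets of $\mathcal O$, uniformly in $v$.

Let $\cZ$ be the set of $P\in\cM$ for which there is an integer $d$ with the following property: on each compact subset of $\mathcal O$, a bound $|P_d[v]|\le C\varepsilon^\theta$ holds for all $\varepsilon$ and all $v\in\mathcal V_\varepsilon$, with some $C,\theta>0$. By Cauchy's estimates, $\cZ$ is a submodule. By Lemma \ref{small}(i), it suffices to check such a bound in $L^2$ of one real ball. In particular $\cI_0\subset\cZ$.

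Suppose that $\cR P\subset\cZ+\cT_j$, and let $w=P_d[v]$ with $d$ large. As in the proof of \eqref{step}, the derivatives $(\nu_j\cdot\nabla)^lw$, $0\le l\le3$, are $O(\varepsilon^\theta)$ on a fixed neighborhood of $(0,x^j)$ in the complexification of the hyperplane containing $\R\times F_j$. Also
$$(\partial_r^2+\mu\Delta)\big(\partial_r^2+(\lambda+2\mu)\Delta\big)w=0,$$
and that hyperplane is noncharacteristic. The linear Cauchy--Kovalevskaya estimate \cite[Section 9.4]{ho} gives $w=O(\varepsilon^\theta)$ on a fixed ball centered at $(0,x^j)$. So $P\in\cZ$.

We have shown that $\cZ'=\cZ$. Hence $\cZ\supset\cI_6=\cM$, by \eqref{alg}. In particular, there are $d$, $C$, $\theta>0$ and a small ball $\mathsf B_0\subset\R^4$ centered at $(0,x^0)$ such that
\begin{equation}\label{hold}
\|\partial_r^dv\|_{L^2(\mathsf B_0)}\le C\varepsilon^\theta,\qquad\forall v\in\mathcal V_\varepsilon .
\end{equation}

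\smallskip\noindent
{\bf Step 2. An estimate for the stationary problem.}
We show that, for some $N$,
\begin{equation}\label{haut}
|u|\le\exp(C\sigma^N)\big(|(A-\sigma^2)u|+\|\e\cdot u\|_{L^2(\omega)}\big),\qquad\forall u\in D(A),\quad\forall\sigma\ge1 .
\end{equation}
Let $|u|=1$, and call $\varepsilon$ the quantity in parentheses. It is positive by Theorem \ref{main}, and we may assume $\varepsilon\le1$. Then $|(A^{1/2}-\sigma)u|\le\varepsilon$.

Let $E$ be the spectral projection of $A^{1/2}$ on $[0,\sigma+1]$, and put $v(r)=\exp(rA^{1/2})Eu$. This function solves \eqref{ell}. For $|r|\le1$ and $l\in\{0,d\}$, the spectral theorem gives
\begin{equation}\label{spec}
|\partial_r^lv(r)|\le C\exp(2\sigma),\qquad|\partial_r^lv(r)-\sigma^l\exp(\sigma r)u|\le C\exp(2\sigma)\,\varepsilon .
\end{equation}
So $\tilde v=C_2^{-1}\exp(-2\sigma)v$ belongs to $\mathcal V_\varepsilon$ if the constant $C_2$ is large. Moreover $w=\partial_r^d\tilde v$ then has norm at most $1$ in $L^2((-1,1)\times\Omega)$, and \eqref{hold} gives $\|w\|_{L^2(\mathsf B_0)}\le C\varepsilon^\theta$.

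For $0<\varrho\le1/2$, let $\Omega_\varrho$ be the set of points of $\Omega$ at distance at least $\varrho$ from $\partial\Omega$. Let $x\in\Omega_\varrho$. By the cone property of Lipschitz domains, there is a chain of balls $\mathsf B_0,\dots,\mathsf B_n$ with
$$\mathsf B_{l+1}\subset2\mathsf B_l,\qquad4\mathsf B_l\subset(-1,1)\times\Omega,\qquad n\le C\log(1/\varrho),$$
whose last ball has center $(0,x)$ and radius at least $\varrho/C$. Iterating Lemma \ref{small}(ii) gives $\|w\|_{L^2(\mathsf B_n)}\le C\varepsilon^{\theta\vartheta^n}$. Here $\theta\vartheta^n\ge\varrho^{q}$ for a fixed $q>0$. The interior elliptic estimate then yields $|w(0,x)|\le C\varrho^{-2}\varepsilon^{\varrho^q}$, and \eqref{spec} gives
$$\|u\|_{L^2(\Omega_\varrho)}\le C\exp(2\sigma)\,\varrho^{-2}\,\varepsilon^{\varrho^q}.$$
By Hardy's inequality,
$$\|u\|_{L^2(\Omega\setminus\Omega_\varrho)}\le C\varrho\,|A^{1/2}u|\le C_3\varrho\,\sigma,$$
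with $C_3\ge1$. Take $\varrho=1/(2C_3\sigma)$. Then $\|u\|_{L^2(\Omega_\varrho)}\ge1/2$, whence $\varepsilon\ge\exp(-C\sigma^{q+1})$. This is \eqref{haut}, with $N=q+1$.

\smallskip\noindent
{\bf Step 3. The resolvent.}
Let $|\sigma|\ge1$ and $(i\sigma-\mathcal A)Z=U$, with $Z=(u,w)$ and $U=(f,g)$. Then
$$w=i\sigma u-f,\qquad(A-\sigma^2)u=g+i\sigma f-\chi\,(\e\cdot w)\,\e .$$
By \eqref{diss}, $\int_\Omega\chi|\e\cdot w|^2\,dx\le\|U\|\|Z\|$. Setting $R=|\sigma|\|U\|+(\|U\|\|Z\|)^{1/2}$, we obtain
$$|(A-\sigma^2)u|+\|\e\cdot u\|_{L^2(\omega)}\le CR .$$
So $|u|\le\exp(C|\sigma|^N)R$, by \eqref{haut}. Since
$$|A^{1/2}u|^2\le\sigma^2|u|^2+CR|u|\quad\text{ and }\quad|w|\le|\sigma||u|+|f|,$$
the same bound holds for $\|Z\|$, with a larger $C$. Young's inequality now gives $\|Z\|\le\exp(C|\sigma|^N)\|U\|$, which is \eqref{res}. \qed

\section{Examples of application}\label{ex}

In these examples $\omega$ is an arbitrary nonempty open subset of $\Omega$.

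\begin{enumerate}
\item {\bf Tetrahedra, boxes and prisms.} As seen in the proof of Theorem \ref{poly}, a polyhedron with four pairwise nonparallel faces has a flat triple that is not exceptional. So does a polyhedron with two orthogonal faces, since the vectors \eqref{nu} make the angle $\arccos(1/4)$ with each other. Theorems \ref{main} and \ref{decay} therefore apply to all tetrahedra, rectangular boxes and right polygonal prisms, for all Lam\'e constants and all directions. They still apply after the edges and vertices have been rounded.

\smallskip
\item {\bf An arithmetic criterion.} Let $3\lambda+\mu=0$, let the $\nu_j$ satisfy \eqref{nu}, and take
$$\Omega=\{x:\ 0<\nu_j\cdot x<l_j,\ j=1,2,3\}.$$
By Theorem \ref{poly}, approximate controllability and strong stability hold if and only if at least one of the ratios $l_1/l_2$, $l_1/l_3$ is irrational.

\smallskip
\item {\bf Typical convex bodies.} Fix $\lambda$ and $\mu$, and consider the Baire space of convex bodies with the Hausdorff metric. For a residual set of bodies, \eqref{control} is approximately controllable for \emph{every} direction and every $T>17\,d_\Omega/\sqrt\mu$. By a theorem of Klee \cite{kl}, a residual set of these bodies are strictly convex, and so have no flat piece.

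To prove the claim, put $J_\Omega=(0,15\,d_\Omega/\sqrt\mu)$. Let $\mathcal K_n$ be the set of bodies admitting a unit vector $\e$ and a solution of \eqref{free} with
$$\|(u,u_t)\|\le n,\qquad\|u\|_{L^2(J_\Omega\times\Omega)}=1,\qquad\e\cdot u=0\ \text{ in }J_\Omega\times\Omega .$$
Along a convergent sequence in $\mathcal K_n$, the solutions extended by zero are bounded in $H^1_{\rm loc}(\R^4)$. By Rellich's theorem, a subsequence converges to a solution with the same properties in the limit body. So $\mathcal K_n$ is closed. By the first example, it contains no polyhedron with four pairwise nonparallel faces. Such polyhedra are dense, so $\mathcal K_n$ is nowhere dense. For a body outside $\bigcup_n\mathcal K_n$, Lemma \ref{holm} gives \eqref{UC} whenever $T>17\,d_\Omega/\sqrt\mu$.
\end{enumerate}

\end{document}
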